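\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Wone}{\mathrm{W}[1]}
\newcommand{\FPT}{\mathrm{FPT}}

\title{The Parameterized Complexity of Hereditary Properties of Point Sets Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a finite list of forbidden order types, and consider the problem of choosing $k$ out of $n$ points in the plane so that no forbidden order type appears. Eppstein and Lokshtanov showed that this problem is fixed-parameter tractable for some lists and $\Wone$-complete for another, and asked for a complete classification. We prove that, unless $\FPT=\Wone$, there is no effective classification: neither the tractable lists nor the hard lists are recursively enumerable. Under the exponential time hypothesis, we also find lists for which the optimal exponent of $n$ is $\Theta(\log k)$, $\Theta(\log\log k)$, or $\Theta(\log^* k)$. However, we completely settle the case of properties that depend only on which triples are collinear. Every such property with finitely many forbidden patterns gives a fixed-parameter tractable problem.
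\end{abstract}

\section{Introduction}

In this work, we ask whether the complexity of finding $k$ points with a hereditary property can be read off from the patterns that the property forbids.

For graphs, the corresponding question has a very simple answer. Lewis and Yannakakis~\cite{LY} proved that finding a largest induced subgraph is NP-hard for every nontrivial hereditary property. Khot and Raman~\cite{KR} then classified the problem of finding a $k$-vertex induced subgraph, with $k$ as the parameter. For a property given by a finite list of forbidden induced subgraphs, their test is to look in the list for a complete graph and for an edgeless graph. If exactly one of the two kinds is present then the problem is $\Wone$-complete, and otherwise it is fixed-parameter tractable.

The \emph{order type} of a planar point set records whether each ordered triple is clockwise, counterclockwise, or collinear. A property of order types is \emph{hereditary} if it is preserved by deleting points, and its \emph{forbidden patterns} are the minimal order types that lack it. Many of the properties studied in discrete geometry have this form, including general position and convex position~\cite{Epp}. The \emph{subset problem} for a property $\Pi$ takes as input $n$ points and a parameter $k$, and asks for $k$ of the points that together have property $\Pi$.

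Eppstein and Lokshtanov~\cite{EL} began the search for an analogue of the Khot--Raman theorem in this setting. They found three forbidden patterns for which the subset problem is $\Wone$-complete and, under the exponential time hypothesis (ETH), has no $n^{o(k/\log k)}$-time algorithm. They also gave fixed-parameter algorithms for decidable properties that allow all collinear sets, for those that forbid a convex polygon, and for those with one forbidden pattern. The last case includes the problem of finding points in general position~\cite{FKNN,Epp}. They left open the classification of the remaining properties. Later algorithms for order types of bounded clique-width~\cite{CHPS} restrict the input rather than the property, and do not address this question.

We show that the classification cannot be carried out in general, and we carry it out for the properties that ignore orientation. All properties in the following results have finitely many forbidden patterns.
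\begin{itemize}
\item From any machine $M$ one can compute the forbidden patterns of a property whose subset problem is fixed-parameter tractable if $M$ halts on finitely many inputs, and $\Wone$-complete otherwise. Unless $\FPT=\Wone$, it follows that no algorithm classifies these problems. Moreover, no recursively enumerable collection of sufficient conditions covers all the tractable cases, and none covers all the hard cases.
\item Under ETH, it remains undecidable to distinguish fixed-parameter tractable problems from problems with no $f(k)n^{o(k/\log k)}$-time algorithm.
\item There are $\Wone$-complete subset problems whose exponent grows as slowly as any prescribed computable function. Under ETH, there are subset problems whose optimal exponent is $\Theta(\log k)$, $\Theta(\log\log k)$, or $\Theta(\log^* k)$.
\item If a property depends only on which triples are collinear, its subset problem is fixed-parameter tractable.
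\end{itemize}

The main obstacle to the first result is on the tractable side. A forbidden pattern cannot require any point to be present, so it cannot force a solution to contain a whole computation. An algorithm must handle solutions made of arbitrary fragments of computations, in arbitrary inputs. We therefore use computations only to switch constraints on. Fragments switch on constraints that form a system of bounded width, and all other constraints are of a kind that costs nothing in the exponent.

Our reduction takes from Eppstein and Lokshtanov the idea of forcing one choice from each of several rows by means of a fence of extra points. We keep their terms \emph{row}, \emph{fence}, and \emph{inmate}. Simulating machines in finite structures goes back to Trakhtenbrot~\cite{Tra}, and Braunfeld~\cite{Bra} proved a different undecidability result, on joint embedding, for hereditary graph classes. Our dynamic program uses the method of representative families~\cite{Mon,FLPS}, in its linear-algebraic form~\cite{BCKN}. Papadimitriou and Yannakakis~\cite{PY} showed that inequations can similarly be added to acyclic database queries without losing fixed-parameter tractability.

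Our algorithms access the input only through orientation tests. Our reductions produce rational coordinates with $f(k)\log n$ bits. Throughout, $f$ denotes a computable function that may change from one use to the next, and constants may depend on the property.

\section{A property for each machine}
\label{sec:property}

A \emph{counter machine} has finitely many registers, each holding a nonnegative integer, and finitely many states, including an initial state and a halting state. Each non-halting state carries one instruction. An instruction either increments a register and goes to a specified state, or tests a register. A test goes to one specified state if the register is zero, and otherwise decrements it and goes to another. The input is placed in the first register, and the others start at zero. From any Turing machine one can compute a counter machine that halts on the same integer inputs~\cite{Min}.

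Fix a counter machine $M$. We may assume that it begins with a loop that moves the contents of the first register to the second, and that this loop can be left only by finding the first register to be zero. Let $h(k)$ be the number of inputs on which $M$ halts within $k$ steps. All these inputs are smaller than $k$, so $h$ is computable and $h(k)\le k$. The function $h$ is bounded exactly when $M$ halts on finitely many inputs.

A \emph{quadrilateral} is a set of six points that can be labeled $p_{ij}$, for $1\le i<j\le 4$, so that the three points having any given index are collinear. Each of its points belongs to two of these four triples. Let $c$ be the number of colors listed below. When a point set contains exactly $c$ quadrilaterals, we call their union its \emph{fence}. The \emph{depth} of a point outside the fence is the number of these quadrilaterals whose convex hulls contain it. Fence points and points of depth zero are uncolored. The depths from $c$ down to $1$ are named by the following colors, in order:
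\begin{itemize}
\item \emph{Red} and \emph{blue}. Points of these colors are \emph{inmates}.
\item \emph{Number}, \emph{configuration}, \emph{sink}, and \emph{link}. Points of these colors are \emph{elements}, and elements other than links are \emph{nodes}.
\item \emph{Tag}.
\item One color for each relation listed in the next paragraph.
\item Three \emph{position} colors.
\end{itemize}

The relations are $\mathrm{Zero}(x)$ and $\mathrm{Succ}(x,y)$ for numbers $x,y$; $\mathrm{State}_s(u)$ for each state $s$, where $u$ is a configuration; $\mathrm{Reg}_j(u,x)$ for each register $j$, where $u$ is a configuration and $x$ a number; and $\mathrm{Link}(u,e,v)$ for nodes $u,v$ and a link $e$. A tuple $(u_1,\dots,u_m)$ of distinct elements of the appropriate colors belongs to a relation $R$ if there is a point $w$ of color $R$ such that, for each $i$, some point of the $i$th position color is collinear with $w$ and $u_i$. An element $u$ \emph{owns} an inmate $p$ if some tag is collinear with $u$ and $p$.

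We call the relations \emph{admissible} if they obey the following conditions:
\begin{itemize}
\item At most one number is zero, and it has no predecessor. Each number has at most one successor and at most one predecessor.
\item Each configuration has at most one state, and at most one value for each register.
\item Each link occurs in at most one Link tuple. Each configuration is the first entry of at most one Link tuple and the last entry of at most one.
\end{itemize}
A Link tuple $(u,e,v)$ is \emph{active} in each of the following cases:
\begin{itemize}
\item $u$ is a number, and $v$ is a configuration in the initial state whose first register has value $u$ and whose other registers are zero.
\item $u$ and $v$ are configurations with states and with values for all registers, and $v$ follows from $u$ by the instruction of $u$'s state. Here an increment or decrement must be witnessed by a Succ pair, the zero branch of a test must be witnessed by Zero, and the unchanged registers must have the same values in $u$ and $v$.
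\item $u$ is a configuration in the halting state and $v$ is a sink.
\end{itemize}

We define a point set to have property $\Pi_M$ if it obeys these rules, of which the last three apply only when there are exactly $c$ quadrilaterals:
\begin{enumerate}
\item No four points are collinear.
\item There are at most $c$ quadrilaterals.
\item A collinear triple with at least two inmates consists of two red points and one blue point.
\item The relations are admissible, each element owns at most one inmate, and each inmate has at most one owner.
\item If $(u,e,v)$ is active and its entries own inmates $p,p',p''$, then $p,p',p''$ are collinear. We call this triple of inmates a \emph{demand}.
\end{enumerate}
Every set in general position has the property.

One feature of these definitions will be used repeatedly. Each relation, each ownership, each demand, and each violation of rules 3 and 4 is witnessed by a bounded number of points having specified colors, in which specified triples are collinear. None of them requires a point to be absent or a triple to be non-collinear.

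\begin{lemma}
\label{lem:finite}
Property $\Pi_M$ is hereditary and has finitely many forbidden patterns. These patterns can be computed from $M$.
\end{lemma}

\begin{proof}
Containment in a convex hull is determined by the order type, so $\Pi_M$ is a property of order types. Suppose that $S$ has the property and $S'\subseteq S$. Rules 1 and 2 hold for $S'$. If $S'$ has $c$ quadrilaterals then they are the quadrilaterals of $S$, so the colors agree, and any violation in $S'$ would be a violation in $S$.

Conversely, a violation of rule 1 or 2 involves at most $6c+6$ points. Any other violation persists in the subset consisting of the fence and the points witnessing it. This gives a computable bound on the size of a forbidden pattern. The order types of any given size can be listed, by the decidability of the theory of real closed fields~\cite{Tar}, and each can be checked against the rules.
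\end{proof}

\section{An algorithm}

We say that a family of triples has \emph{width} at most $w$ if its ground set can be listed so that, for every initial segment of the list, at most $w$ members of the segment share a triple with a member outside it. Removing triples, or adding members that belong to no triple, does not increase the width.

\begin{lemma}
\label{lem:width}
In a $k$-point set with property $\Pi_M$, the demands have width at most $h(k)+3$.
\end{lemma}

\begin{proof}
By rule 4, mapping inmates to their owners identifies the demands with a subfamily of the active tuples. It therefore suffices to bound the width of the active tuples. Regard each active tuple $(u,e,v)$ as an arc from $u$ to $v$. Numbers have no incoming arcs, sinks have no outgoing arcs, and each configuration has at most one of each.

If there is a zero $z_0$, let $z_1,z_2,\dots$ be its iterated successors, as far as they exist. By admissibility these \emph{standard} numbers are distinct, and every successor or predecessor of a standard number is standard. Call a number \emph{productive} if there is a directed path from it to a sink. Along such a path, the value of the first register changes only to a successor or predecessor, and it is zero when the initial loop is left. Thus a productive number is standard, say $z_i$, and all register values along its path are standard. The zero branch of a test can be taken only at $z_0$, and the decrementing branch only at other numbers. The path therefore follows the true computation of $M$ on input $i$, which halts within $k$ steps. It follows that there are at most $h(k)$ productive numbers.

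List the productive numbers first, and remove them from the digraph. No remaining path of configurations is attached both to a number and to a sink. Each remaining component is consequently a directed path, a directed cycle, a number with paths leaving it, or a sink with paths entering it. In the last two cases call the number or sink the \emph{center}; in a cycle choose any node as the center. List the components one at a time, beginning with the center, if any, and continuing with the paths one at a time in their forward direction. Insert each link at the place of its arc, treating an arc from a productive number as the beginning of the path that it enters. Put any unused links last.

Apart from productive numbers and centers, the entries of each active tuple are consecutive in this list. So the only members of an initial segment that can share a tuple with a later member are the productive numbers, the current center, and the last two members of the segment.
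\end{proof}

The next lemma shows that, when each point is restricted to a line, we may require any number of triples to be non-collinear without affecting the exponent.

\begin{lemma}
\label{lem:select}
Let $D_1,\dots,D_k$ be subsets of an $n$-point set, each contained in a line. Let $\mathcal C$ and $\mathcal N$ be families of triples of indices, with $\mathcal C$ of width at most $w$. In time $f(k)n^{w+O(1)}$ we can find distinct points $p_i\in D_i$ such that the triples in $\mathcal C$ are collinear and the triples in $\mathcal N$ are not, or determine that there are none.
\end{lemma}

\begin{proof}
By trying all orders, renumber the indices so that their order witnesses the width. Number the input points from $1$ to $n$. For a fixed $i$, a \emph{prefix} $\alpha$ is a choice of $p_1,\dots,p_i$ satisfying all constraints among these points, and a \emph{suffix} $\beta$ is a similar choice of $p_{i+1},\dots,p_k$. The triples of $\mathcal C$ that meet both sides involve at most $w$ points of the prefix, which we call its \emph{boundary}.

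Every other constraint that meets both sides can be written as $a(\alpha)\ne b(\beta)$, for integers between $0$ and $n$. This is clear for distinctness. For a triple in $\mathcal N$, two points on one side determine a line, and the point $p_l$ on the other side must avoid it. If this line contains all of $D_l$, we discard the prefix or suffix determining it, which belongs to no solution. Otherwise, as $D_l$ is collinear, the line contains at most one of its points. We compare the number of that point, or $0$ if there is none, with the number of $p_l$.

There are $m\le k^3$ constraints of this form. They all hold exactly when the product
\[
\prod_{j=1}^m\bigl(a_j(\alpha)-b_j(\beta)\bigr)
=\sum_{J\subseteq\{1,\dots,m\}}\ \prod_{j\in J}a_j(\alpha)\prod_{j\notin J}\bigl(-b_j(\beta)\bigr)
\]
is nonzero. For fixed $\beta$ this is a linear function of the vector $V(\alpha)=(\prod_{j\in J}a_j(\alpha))_J\in\mathbb Q^{2^m}$. Given a family of prefixes with a common boundary, retain only a subfamily whose vectors form a basis for their span. If $\alpha$ and $\beta$ form a solution, the linear function is nonzero on $V(\alpha)$, and hence on the vector of some retained prefix. That prefix also forms a solution with $\beta$.

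For $i=1,\dots,k$, we extend each retained prefix by one point in all valid ways, and then perform this reduction separately for each boundary. At most $2^{k^3}n^w$ prefixes are retained at each step. If a solution exists, some retained prefix always extends to one. The vectors have integer entries with $O(k^3\log n)$ bits, so Gaussian elimination gives the stated time bound.
\end{proof}

\begin{theorem}
\label{thm:alg}
The subset problem for $\Pi_M$ can be solved in time $f(k)n^{h(k)+O(1)}$.
\end{theorem}

\begin{proof}
As in~\cite{EL}, we first find a maximal subset in general position. If it has at least $k$ points we are done. Otherwise the fewer than $k^2/2$ lines that it spans cover the input.

Suppose that $S=\{s_1,\dots,s_k\}$ is a solution. We guess a covering line through each $s_i$, and the family $\mathcal N$ of non-collinear triples of indices. If $S$ has $c$ quadrilaterals, we also guess its fence points and their indices, the depths of its other points, and the family $\mathcal C$ of its demands. Otherwise we take $\mathcal C$ to be empty. There are $f(k)n^{6c}$ guesses, and by Lemma~\ref{lem:width} we need only consider those in which $\mathcal C$ has width at most $h(k)+3$. Let $D_i=\{s_i\}$ for a fence point. For other indices, let $D_i$ consist of the input points on the guessed line, restricted to the guessed depth if there is a fence. We apply Lemma~\ref{lem:select}, and test whether the set that it returns has property $\Pi_M$.

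For the correct guess, $S$ meets the requirements of that lemma, so it returns some set $S'$. Every collinear triple of $S'$ corresponds to a collinear triple of $S$, so $S'$ obeys rules 1 and 2. If $S$ has fewer than $c$ quadrilaterals then so does $S'$, and no other rules apply. Otherwise the two sets have the same quadrilaterals, and corresponding points have the same colors. A violation of rule 3 or 4 in $S'$ would give one in $S$. Finally, every demand of $S'$ corresponds to a demand of $S$, so it belongs to $\mathcal C$ and is collinear. Thus $S'$ is a solution.
\end{proof}

\section{Hard instances}

A \emph{wiring} is an abstract finite set of numbers, configurations, sinks, and links, equipped with admissible relations as in Section~\ref{sec:property}. We require that every link occurs in a Link tuple, that every Link tuple is active, and that no two Link tuples join the same pair of nodes. The \emph{size} of a wiring is its total number of elements and tuples.

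We first draw a wiring as a point set, its \emph{template}. The template consists of $c$ quadrilaterals together with the following points and collinear triples:
\begin{itemize}
\item For each element there is a horizontal \emph{row} of three points: the element itself, a tag, and an inmate. The inmate is red for a node and blue for a link.
\item For each tuple $(u_1,\dots,u_m)$ of each relation $R$ there is a point $w$ of color $R$. For each $i$ there is a point of the $i$th position color, collinear with $w$ and $u_i$.
\item For each Link tuple, the inmates of its three entries are collinear.
\end{itemize}
We call these triples, and the $4c$ triples of the quadrilaterals, \emph{intended}. Any two intended triples share at most one point.

\begin{lemma}
\label{lem:template}
For every wiring we can compute a template with rational coordinates, in which all points have their specified colors, the rows have distinct heights, and only the intended triples are collinear. It has property $\Pi_M$, and its relations are those of the wiring.
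\end{lemma}

\begin{proof}
Take $c$ scaled copies of a quadrilateral formed by four generic lines, with the convex hull of each in the interior of the next. Apply a small generic rational affine map to each copy, so that no unintended triple is collinear. A line through a point interior to $j$ of these hulls contains a segment of points of depth $j'$, for every $1\le j'\le j$.

Add the remaining points in this order: red points, blue points, elements, tags, relation points, and position points. Red points and relation points may be chosen anywhere in the interior of the region of their color. Every other point has a prescribed line. For a blue point this is the line through two red points; for an element or tag it is the horizontal line through an inmate; and for a position point it is the line through a relation point and an element. By the order of the colors, the prescribed line contains a segment of the required color. We choose each new point to avoid all lines through two earlier points and all horizontal lines through earlier points, other than its own prescribed line. By induction, the prescribed line contains no earlier point outside the intended triple being constructed. Hence only intended triples are collinear, and the rows have distinct heights.

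We next check that there are no additional quadrilaterals. Tags and position points each lie in only one collinear triple, so no quadrilateral can use their triples. Once these triples are excluded, each blue point lies in only one remaining triple, which is therefore excluded as well. The only triples left are those of the $c$ disjoint original quadrilaterals.

The colors are therefore as specified. The relations and ownerships can be read directly from the intended triples, and rules 1--5 follow.
\end{proof}

A \emph{labeling problem} on a wiring gives each node a set of at most $L$ labels, and gives each Link tuple a set of compatible pairs of labels for its two nodes. The task is to choose a label for each node so that all these pairs are compatible.

\begin{lemma}
\label{lem:reduce}
A labeling problem on a wiring of size $m$ can be transformed, in time $f(m)L^{O(1)}$, into an equivalent instance of the subset problem for $\Pi_M$, with $O(mL^2)$ points and $k=O(m)$.
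\end{lemma}

\begin{proof}
Let $k$ be the number of points in the template, and let $p_u$ be the inmate of element $u$. For each Link tuple $(u,e,v)$ write $p_e=(1-\theta_e)p_u+\theta_e p_v$, where $\theta_e\notin\{0,1\}$. Identify the labels with integers from $1$ to $L$. Assign to the nodes distinct numbers $\epsilon_u$ from the sequence $\delta/L,(\delta/L)^2,\dots$, where $\delta>0$ is a small rational number depending only on the template. Replace each red point $p_u$ by the points
\[
p_u+(\lambda\epsilon_u,0),
\]
one for each label $\lambda$ of $u$. Replace each blue point $p_e$ by the points
\[
p_e+\bigl((1-\theta_e)\lambda\epsilon_u+\theta_e\mu\epsilon_v,\,0\bigr),
\]
one for each compatible pair $(\lambda,\mu)$.

For any pair of labels, compatible or not, the second formula gives the point where the row of $e$ crosses the line through the two corresponding red points. We choose $\delta<1$ smaller than all the ratios $|\theta_e/(1-\theta_e)|$ and their reciprocals. Since $\epsilon_u$ and $\epsilon_v$ differ by a factor of at least $L/\delta$, distinct pairs of labels then give distinct crossing points. All displacements are at most $\delta$ times a constant depending on the template. So we can also choose $\delta$ small enough that replacing one inmate per row by any of its substitutes preserves all colors and all non-collinear triples.

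Given a solution to the labeling problem, choose the corresponding inmate in each row, together with all points that are not inmates. This set has the same colors and collinear triples as the template, so it is a $k$-point set with property $\Pi_M$.

Conversely, a set with the property contains at most three points per row. To have $k$ points, it must contain exactly three from each row and all points outside the rows. It then contains the $c$ original quadrilaterals, and by rule 2 no others, so its colors are the specified ones. By rule 3, its three points in any row include at most one inmate. They must be the element, its tag, and one inmate that the element owns. All tuples of the wiring are present, so all of the wiring's Link tuples are active, and by rule 5 their inmates are collinear. The chosen red points therefore give a compatible labeling.
\end{proof}

\begin{lemma}
\label{lem:clique}
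Suppose that $h(t)\ge\kappa$. Then the problem of finding a $\kappa$-clique in an $N$-vertex graph reduces, in time $f(t)N^{O(1)}$, to the subset problem for $\Pi_M$ with $k=O(t^3)$.
\end{lemma}

\begin{proof}
Find distinct inputs $a_1,\dots,a_\kappa$ on which $M$ halts within $t$ steps. Form a wiring with numbers $0,\dots,2t$, having their usual zero and successor relations, and a sink for each unordered pair $\{i,j\}\subseteq\{1,\dots,\kappa\}$. For each ordered pair $i\ne j$, add a \emph{wire}: a path of links from $a_i$ to the sink $\{i,j\}$, passing through a private copy of the sequence of configurations of $M$ on input $a_i$. The relations are admissible and every Link tuple is active. The size is $O(\kappa^2t)=O(t^3)$.

The labels of numbers and configurations are the vertices of the graph. The labels of sinks are the ordered pairs of adjacent vertices. Every link but the last on a wire requires equal labels. The last link on the wire from $a_i$ to $\{i,j\}$ requires its configuration's label to be the first entry of the sink's label if $i<j$, and the second entry otherwise. A labeling exists exactly when $a_1,\dots,a_\kappa$ can be labeled by pairwise adjacent vertices. The result follows from Lemma~\ref{lem:reduce}.
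\end{proof}

\begin{theorem}
\label{thm:main}
The subset problem for $\Pi_M$ is fixed-parameter tractable if $M$ halts on finitely many inputs, and is $\Wone$-complete otherwise.
\end{theorem}

\begin{proof}
In the first case $h$ is bounded, and Theorem~\ref{thm:alg} applies. In the second case, given $\kappa$, we can search for a value $t$ with $h(t)\ge\kappa$. Lemma~\ref{lem:clique} then gives a parameterized reduction from the $\Wone$-complete clique problem. For membership in $\Wone$, the existence of a solution is expressed by an existential first-order sentence, computable from $k$, about the ternary orientation relation of the input. Model checking for such sentences is in $\Wone$~\cite{FG}.
\end{proof}

\section{Undecidability and intermediate running times}

The set of machines that halt on only finitely many inputs is complete for the level $\Sigma_2$ of the arithmetical hierarchy~\cite{Soa}. In particular, neither it nor its complement is recursively enumerable. If $\FPT\ne\Wone$, the two outcomes of Theorem~\ref{thm:main} exclude each other. Together with Lemma~\ref{lem:finite}, this gives our answer to the classification problem:

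\begin{theorem}
\label{thm:undec}
Suppose that $\FPT\ne\Wone$. The set of finite lists of forbidden patterns whose subset problem is fixed-parameter tractable is $\Sigma_2$-hard, and the set of lists whose subset problem is $\Wone$-complete is $\Pi_2$-hard. Neither set is recursively enumerable, and no decidable set contains one and is disjoint from the other.
\end{theorem}

Under the same assumption, any sound and recursively axiomatized theory fails to prove the tractability of some tractable list, and fails to prove the hardness of some hard list. Otherwise we could enumerate the lists of that kind by enumerating proofs.

A small change to the construction makes the hard case as hard as the example of Eppstein and Lokshtanov. In \emph{partitioned subgraph isomorphism}, each vertex of a pattern graph is given its own class of vertices in a host graph. We must choose one vertex from each class so that adjacent pattern vertices receive adjacent choices. Under ETH, this problem has no $f(\kappa)N^{o(\kappa/\log\kappa)}$-time algorithm for cubic $\kappa$-vertex patterns and $N$-vertex hosts (see \cite{Mar} and \cite[Section~2]{EL}).

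\begin{theorem}
From a counter machine $M$ one can compute a finite list of forbidden patterns with the following behavior. If $M$ does not halt on input $0$, the subset problem is fixed-parameter tractable. If it does halt, then under ETH the subset problem cannot be solved in time $f(k)n^{o(k/\log k)}$.
\end{theorem}

\begin{proof}
Change the first case in the definition of an active tuple so that all registers of $v$, including the first, must be zero. The proofs of Lemmas~\ref{lem:finite}, \ref{lem:template}, and~\ref{lem:reduce} are unaffected. A path from a number to a sink now follows the computation on input $0$. If this computation does not halt, there are no productive numbers. The demands then have width at most three, and the algorithm of Theorem~\ref{thm:alg}, run with this width, is fixed-parameter tractable.

If the computation halts after $t$ steps, any number can be joined to any sink by a wire of length $O(t)$, a constant. Given a cubic pattern on vertices $1,\dots,\kappa$, use the numbers $0,\dots,\max(\kappa,t)$ and one sink per pattern edge, wired to its two endpoints. Label each pattern vertex and its wires by the host vertices in its class, and each sink by the host edges between the two relevant classes. Give other numbers a single label, and define compatibility as in Lemma~\ref{lem:clique}. The wiring has size $O(\kappa)$, so Lemma~\ref{lem:reduce} gives an equivalent instance with $k=O(\kappa)$.
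\end{proof}

By choosing machines that always halt, but slowly, we obtain running times between these two extremes. For the lower bounds we use the fact that, under ETH, the $\kappa$-clique problem has no $f(\kappa)N^{o(\kappa)}$-time algorithm~\cite{CHKX}.

\begin{theorem}
For every computable, nondecreasing, unbounded function $g$ on the nonnegative integers, some finite list of forbidden patterns has a $\Wone$-complete subset problem that is solvable in time $f(k)n^{g(k)+O(1)}$. If $g(k)$ is $\log k$, $\log\log k$, or $\log^* k$, there is a list whose subset problem is solvable in time $f(k)n^{O(g(k))}$ but, under ETH, not in time $f(k)n^{o(g(k))}$.
\end{theorem}

\begin{proof}
For the first claim, let $M$ on input $i$ search for the first $t$ with $g(t)>i$, and then run for at least $t$ more steps before halting. It halts on every input, and $h(k)\le g(k)$. Apply Theorems~\ref{thm:alg} and~\ref{thm:main}.

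For the second, observe that a counter machine can compute $2^y$ by repeated doubling in $\Theta(2^y)$ steps. Let $M$ on input $i$ compute $2^i$, or $2^{2^i}$, or a tower of $i$ twos, respectively. Then $h(k)=\Theta(g(k))$, and Theorem~\ref{thm:alg} gives the upper bound. Given $\kappa$, apply Lemma~\ref{lem:clique} with the least $t$ for which $h(t)\ge\kappa$. In all three cases
\[
g(k)=O(g(t^3))=O(g(t-1))=O(h(t-1))=O(\kappa),
\]
so an algorithm with exponent $o(g(k))$ would find $\kappa$-cliques with exponent $o(\kappa)$.
\end{proof}

\section{Properties defined by collinearity}

A \emph{collinearity property} is one that is preserved by every bijection of point sets that preserves both collinear and non-collinear triples. These are the properties of the underlying rank-three matroid. Our hard properties use orientation only to locate points relative to a bounded number of fence points. We now show that, without orientation, no finite list is hard.

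Let $\Pi$ be a hereditary collinearity property whose forbidden patterns have at most $r$ points, with $r\ge3$. Eppstein and Lokshtanov~\cite[Section~3]{EL} proved that the subset problem for a decidable hereditary property is fixed-parameter tractable if all collinear sets have the property, or if some convex polygon lacks it. For a collinearity property, a convex polygon is equivalent to any other general-position set of the same size. So we may assume that all general-position sets have property $\Pi$, and that no set with the property has $r$ collinear points.

As before, we either find $k$ points in general position or cover the input by fewer than $k^2/2$ lines. Call a covering line \emph{rich} if it contains more than $2k^2$ input points, and call a point \emph{poor} if it lies on no rich line. There are at most $k^4$ poor points.

A \emph{plan} consists of a set $K$ of input points and a nonnegative integer $m_\ell$ for each rich line $\ell$, with $|K|+\sum m_\ell=k$. To \emph{execute} it, we add $m_\ell$ new input points from each line $\ell$ to $K$, one at a time. Each new point must avoid the other rich lines, and all lines other than $\ell$ through two points already chosen. These conditions exclude fewer than $2k^2$ points of $\ell$, so every plan can be executed. In the resulting set, every collinear triple containing a new point lies on that point's rich line.

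\begin{lemma}
\label{lem:plan}
There is a constant $b$, depending only on $r$, with the following property. If $k>b$ and a solution exists, then there is a plan in which $K$ has at most $b$ points on rich lines, and every execution of which is a solution.
\end{lemma}

\begin{proof}
Let $S$ be a solution and let $t=2r^3$. A \emph{block} is an intersection of $S$ with a line that has at least two points. Every block has fewer than $r$ points. If $k>tr^2$, there are $t$ pairwise disjoint blocks. Indeed, otherwise a maximal disjoint family gives fewer than $tr$ points meeting all blocks. The lines joining these points to any other point of $S$ would cover $S$, giving $k\le tr^2$.

Let $j$ be the largest integer for which there are $t$ pairwise disjoint blocks, each with at least $j$ points. Choose a maximal disjoint family of blocks with more than $j$ points, and let $H$ be its union. We call the points of $H$ \emph{hubs}. There are fewer than $tr$ hubs, and every block with more than $j$ points contains one. For each hub $p$, let $j_p$ be the largest integer for which $p$ lies in $t$ blocks with at least $j_p$ points each, or let $j_p=1$ if $p$ lies in fewer than $t$ blocks. We divide the rich lines into three types:
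\begin{itemize}
\item A line $\ell$ is \emph{plain} if it contains no hub. In this case $|S\cap\ell|\le j$.
\item It is a \emph{spoke} if it contains exactly one hub $p$ and $|S\cap\ell|\le j_p$.
\item Otherwise it is \emph{exceptional}. There are at most $|H|^2+t|H|\le e$ exceptional lines, where $e=2t^2r^2$.
\end{itemize}
Call a point of $S\setminus H$ \emph{shared} if it lies on $d\ge2$ rich lines, and define the \emph{excess} to be the sum of $d-1$ over the shared points.

If the excess is at least $er$, let $K$ consist of the hubs and the poor points of $S$. Set $m_\ell=0$ for exceptional lines, and $m_\ell=|(S\cap\ell)\setminus H|$ for the other rich lines. Counting shared points once per line gains the excess, and dropping exceptional lines loses at most $er$. So $|K|+\sum m_\ell\ge k$, and we decrease the numbers $m_\ell$ until equality holds.

If the excess is less than $er$, then at most $2er$ rich lines contain shared points. Call these lines and the exceptional lines \emph{frozen}. Let $K$ consist of the hubs, the poor points of $S$, and the points of $S$ on frozen lines. Set $m_\ell=0$ for frozen lines, and $m_\ell=|(S\cap\ell)\setminus H|$ for the other rich lines. The total is exactly $k$.

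In both cases $K\subseteq S$, and the number of its points on rich lines is bounded in terms of $r$. Furthermore, every line with $m_\ell>0$ is plain or a spoke, and contains no point of $K$ other than its hub, if it has one.

Consider a subset $Y$ of at most $r$ points of an execution. Let $Y_1,\dots,Y_s$ be its nonempty groups of new points, lying on distinct rich lines $\ell_1,\dots,\ell_s$. Let $Z_0$ consist of $Y\cap K$ and the hubs on these lines. We construct sets $Z_i\subseteq S$ having the same collinearities as $Z_0\cup Y_1\cup\dots\cup Y_i$, under a bijection fixing $Z_0$. These sets have at most $2r$ points.

Given $Z_{i-1}$, let $C$ consist of its points and all points of $S$ on lines that it spans. Then $|C|<2r^3=t$. If $\ell_i$ is plain, one of the $t$ disjoint blocks of size at least $j$ avoids $C$. It has at least $|Y_i|$ points. If $\ell_i$ is a spoke with hub $p$, then $j_p\ge2$, and there are $t$ blocks through $p$ of size at least $j_p$, disjoint except for $p$. One of them avoids $C\setminus\{p\}$, and it has at least $|Y_i|$ points other than $p$. In either case, add $|Y_i|$ points outside $C$ from the chosen block to obtain $Z_i$. None of them is collinear with two points of $Z_{i-1}$. The only new collinear triples are therefore those among the added points and, for a spoke, its hub. These are exactly the triples created by adding $Y_i$.

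Thus $Y$ has the same collinearities as a subset of $S$, and has property $\Pi$. Since this holds for every subset of at most $r$ points, the execution contains no forbidden pattern.
\end{proof}

For $k\le b$ we try all $k$-point subsets. For larger $k$, there are $f(k)n^{b}$ plans with at most $b$ points of $K$ on rich lines. We execute each one and test the result. This proves:

\begin{theorem}
\label{thm:collinear}
For every hereditary collinearity property with finitely many forbidden patterns, the subset problem is fixed-parameter tractable.
\end{theorem}

\section{Conclusions}

We have shown that point sets have no effective analogue of the Khot--Raman theorem, unless $\FPT=\Wone$. The boundary is sharp in one respect. Finitely many patterns defined by collinearity always give a tractable problem, but the classification becomes undecidable once points may also be located relative to a fence of bounded size.

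Theorem~\ref{thm:undec} does not produce a problem that is neither fixed-parameter tractable nor $\Wone$-hard. Every property that we construct is one or the other. It remains open whether this is true of all finite lists, although the dividing line could not be computable.

It is also open whether the classification is undecidable for properties that forbid three collinear points. Our algorithm relies on the fact that a collinearity to be avoided excludes at most one point from a line that crosses it. An orientation constraint can exclude an entire ray, so an undecidability proof in general position would need a different argument for its tractable case.

\end{document}
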